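# A short proof of Poisson statistics for tensor products of random unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tkocz, Smaczyński, Kuś, Zeitouni and Życzkowski proved that the spectrum of a tensor product of $M$ independent Haar unitary $N\times N$ matrices is locally Poisson when $M=2$, $N\to\infty$, and when $N=2$, $M\to\infty$. They used two different arguments. We prove both theorems by one short argument, based on Hadamard's inequality and Parseval's identity. It applies to any number of factors of any sizes and gives rates of convergence.

## 1. Introduction

Let $U_1,\dots,U_M$, with $M\ge2$, be independent Haar unitary matrices of sizes $n_1\ge\dots\ge n_M\ge2$. Put $D=n_1\cdots n_M$ and $\mathbb T=\mathbb R/\mathbb Z$. List the eigenvalues of each $U_j$ in an independent, uniformly random order as $e^{2\pi i\theta_{j,l}}$, with $\theta_{j,l}\in\mathbb T$. The eigenphases of $U_1\otimes\dots\otimes U_M$ are
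$$X_a=\theta_{1,a_1}+\dots+\theta_{M,a_M}\in\mathbb T,$$
indexed by the $D$ *labels* $a=(a_1,\dots,a_M)$ with $1\le a_j\le n_j$.

We study the point process $\xi=\sum_a\delta_{DX_a}$ on the circle $\mathbb R/D\mathbb Z$. For a tuple of labels $\mathbf a=(a^1,\dots,a^k)$, write $X_{\mathbf a}=(X_{a^1},\dots,X_{a^k})$. The $k$-th correlation measure of $\xi$ is
$$\alpha_k(B)=\sum_{a^1,\dots,a^k\text{ distinct}}\mathbb P(DX_{\mathbf a}\in B).\tag{1}$$
Write its Lebesgue decomposition as $\alpha_k=\rho_k\,dx+\beta_k$. The density $\rho_k$ is the $k$-th *joint intensity*.

### Previous results

The two main theorems of [1] are the following.

**Theorem A** ([1, Theorem 1]). *If $M=2$ and $n_1=n_2=N\to\infty$, the joint intensities tend to $1$ uniformly on compact sets.*

**Theorem B** ([1, Theorem 2]). *Let all $n_j=2$. For each $k$ there is a continuous function $\delta_k$ with $\delta_k(0)=0$ such that, for disjoint intervals $I_1,\dots,I_k\subset\mathbb R_+$ of finite positive length, the upper and lower limits as $M\to\infty$ of*
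$$\frac{\mathbb P(\xi(I_1)>0,\dots,\xi(I_k)>0)}{|I_1|\cdots|I_k|}\tag{2}$$
*are within $\delta_k(\max_s|I_s|)$ of $1$.*

The proof of Theorem A in [1] discretizes the circle and expands the intensities over carries, set partitions and pairs of permutations. Tkocz [2] removed the discretization and allowed two unequal sizes, but kept the expansions. He also identified the limit when one size stays fixed and sketched the case of three factors.

The only proof of Theorem B that I know is the one in [1]. It uses a multivariate local central limit theorem with correction terms, covariance estimates, Hoeffding's inequality, a rank lemma, and a separate analysis of pairs of tuples. General $M$ and $N$ are left open in [1, §2.3]. The case $M\to\infty$ with general sizes is described as challenging in [2, §3].

### What is new

Throughout, $\varepsilon$ denotes a quantity of the form
$$\varepsilon=C\min\{1/n_2,\ e^{-cM}\},$$
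where $C,c>0$ depend only on $k$ and may change from line to line. Since $n_2\cdots n_M\le n_2^M$, we have $\varepsilon\to0$ whenever $n_2\cdots n_M\to\infty$. This includes both regimes of [1].

**Main Theorem.** *For every $k$, the intensity $\rho_k$ is continuous, and*
$$\sup_x|\rho_k(x)-1|\le\varepsilon,\qquad\qquad \beta_k([0,R]^k)\le\varepsilon R^k\quad(1\le R<D).$$

Section 2 contains the whole proof. Section 3 deduces Theorem A with rate $O(1/N)$, and Theorem B with the exact limit of (2). The single short proof, the extension to arbitrary sizes and the rates are, to my knowledge, new.

The singular part $\beta_k$ is not mentioned in [1, 2], but it is nonzero for $4\le k\le D$. Section 3 explains how this affects the pointwise definition of the intensities used in [1]. Section 4, which is not needed for Theorems A and B, treats level spacings and shows that the condition $n_2\cdots n_M\to\infty$ is sharp.

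**Credit.** Sorting tuples by rank is standard for random subset sums. It is used in [1] and, for example, in [3, 4]. Lemma 4 adapts a count from the work of Borgs, Chayes, Mertens and Nair on number partitioning [3]. Lemma 2 is an elementary form of the classical convergence of convolutions on a compact group; see [5]. Both lemmas are proved here.

## 2. Proof of the Main Theorem

Write $(n)_p=n(n-1)\cdots(n-p+1)$. We need one fact from random matrix theory [6, §11.1]. Any $p$ of the randomly ordered eigenphases of an $n\times n$ Haar unitary matrix have joint density
$$\frac1{(n)_p}\det[S_n(y_s-y_t)]_{s,t=1}^p,\qquad S_n(y)=\sum_{l=0}^{n-1}e^{2\pi ily},\tag{3}$$
on $\mathbb T^p$. The matrix is a Gram matrix with diagonal entries $n$. By Hadamard's inequality, the density is at most
$$\frac{n^p}{(n)_p}\le\frac{p^p}{p!}\le e^p.\tag{4}$$

We also use the following observation.

$(*)$ *If $Y\in\mathbb T^p$ has density at most $\kappa$ and $A$ is an integer $k\times p$ matrix of rank $k$, then $AY\in\mathbb T^k$ has density at most $\kappa$.*

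Indeed, $A$ defines a surjective homomorphism of tori, so it carries Haar measure to Haar measure.

Let $\theta$ be the vector of all the $\theta_{j,l}$. Then $X_a=v_a\cdot\theta$, where $v_a$ is a $0/1$ vector with exactly $M$ ones. So $X_{\mathbf a}=A\theta$, where $A$ has rows $v_{a^1},\dots,v_{a^k}$. The *rank* of $\mathbf a$ is the rank of $A$ over $\mathbb R$. We call $\mathbf a$

- *free* if it has rank $k$;
- *separated* if each $X_{a^s}$ contains a private variable $\theta_{j,l}$, one that occurs in no $X_{a^t}$ with $t\ne s$.

Separated tuples are free, and free tuples have distinct entries. Put $K=e^{k^2}$.

**Lemma 1.** *If $\mathbf a$ is free, then $X_{\mathbf a}$ has a continuous density $f_{\mathbf a}\le K$. This holds for any number $M\ge1$ of factors.*

*Proof.* Choose $k$ independent columns of $A$. They belong to at most $k$ factors. Condition on all the other factors. Each chosen factor contributes at most $k$ variables to $X_{\mathbf a}$, so by (4) these variables have joint density at most $(e^k)^k$. Now $(*)$ gives the bound.

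The density of $\theta$ is a trigonometric polynomial by (3), and $A^{\mathsf T}$ is injective. Hence $f_{\mathbf a}$ has finitely many nonzero Fourier coefficients and is continuous. ∎

**Lemma 2.** *Let $Y_1,\dots,Y_L,Z$ be independent random elements of $\mathbb T^k$, where $L\ge2$ and each $Y_i$ has a density $g_i\le\kappa$. Then their sum has a density $f$ with*
$$\|f-1\|_\infty\le(\kappa-1)\lambda^{L-2},\qquad\text{where }\ \lambda=\lambda(\kappa)=\tfrac12+\tfrac12\cos\tfrac{\pi}{2\kappa}<1.$$

*Proof.* Let $0\ne m\in\mathbb Z^k$, and choose $t$ such that $|\hat g_i(m)|=\mathbb E\cos2\pi(m\cdot Y_i-t)$. By $(*)$, the point $m\cdot Y_i$ lies within $1/(4\kappa)$ of $t$ with probability at most $1/2$. Hence $|\hat g_i(m)|\le\lambda$.

By Parseval's identity, $\sum_{m\ne0}|\hat g_i(m)|^2=\int g_i^2-1\le\kappa-1$. So Cauchy–Schwarz gives
$$\sum_{m\ne0}|\hat f(m)|\le\lambda^{L-2}\sum_{m\ne0}|\hat g_1(m)\hat g_2(m)|\le(\kappa-1)\lambda^{L-2}.$$
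Fourier inversion completes the proof. ∎

This bound is small if $\kappa$ is close to $1$, and also if $\kappa$ is fixed and $L$ is large. These two possibilities correspond to Theorems A and B.

Set $f_{\mathbf a}=0$ if $\mathbf a$ is not free. Let $\mathbf P$ and $\mathbf E$ refer to a uniform choice of $\mathbf a$ among all $D^k$ tuples, so that the indices $a^s_j$ are independent and uniform.

**Lemma 3.** *We have $\mathbf P(\mathbf a\text{ is not separated})\le\varepsilon$ and $\mathbf E\|f_{\mathbf a}-1\|_\infty\le\varepsilon$.*

*Proof.* By Lemma 1, we always have $\|f_{\mathbf a}-1\|_\infty\le K$. For fixed $\mathbf a$, the vector $X_{\mathbf a}$ is the sum of the independent contributions $(\theta_{j,a^1_j},\dots,\theta_{j,a^k_j})$ of the factors $j=1,\dots,M$.

*The bound $C/n_2$.* We may assume that $u=\binom k2/n_2\le\frac12$. Except with probability at most $2u$, the indices $a_j^1,\dots,a_j^k$ are distinct both for $j=1$ and for $j=2$. In that case $\mathbf a$ is separated. Moreover, by (4), the first two contributions have densities at most
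$$n_2^k/(n_2)_k\le(1-u)^{-1}\le1+2u.$$
Lemma 2 with $L=2$ then gives $\|f_{\mathbf a}-1\|_\infty\le2u$. So both quantities in the lemma are at most $2u(1+K)$.

*The bound $Ce^{-cM}$.* Form $\lfloor M/k\rfloor$ disjoint blocks of $k$ factors. Call a block *good* if, for each $s$, its $s$-th factor $j$ satisfies $a_j^s\ne a_j^t$ for all $t\ne s$. The blocks are good independently, each with probability at least $2^{-k^2}$. Let $L$ be the number of good blocks, and put $\lambda=\lambda(K)$. Then
$$\mathbf E\lambda^L\le\bigl(1-2^{-k^2}(1-\lambda)\bigr)^{\lfloor M/k\rfloor}\le Ce^{-cM}.$$

The restriction of $\mathbf a$ to a good block is separated. So $\mathbf a$ is separated unless $L=0$, and $\mathbf P(L=0)\le\mathbf E\lambda^L$.

By Lemma 1, the total contribution of a good block has density at most $K$. Therefore $\|f_{\mathbf a}-1\|_\infty\le K\lambda^{L-2}$, by Lemma 2 if $L\ge2$ and trivially otherwise. Take expectations. ∎

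**Lemma 4.** *For $r<k$, at most $\varepsilon D^r$ tuples of $k$ distinct labels have rank $r$.*

*Proof.* The span of a separated tuple contains no further vector $v_b$. Indeed, suppose $v_b=\sum_sc_sv_{a^s}$. The private coordinates show that each $c_s$ is $0$ or $1$. Summing all coordinates gives $\sum_sc_s=1$. So $b$ is one of the $a^s$.

Now take $k$ distinct labels of rank $r<k$, and choose $r$ of them whose vectors form a basis of the span. This $r$-tuple is not separated, so by Lemma 3 there are at most $\varepsilon D^r$ possibilities for it. Its span contains at most $2^r$ vectors with $0/1$ entries, because an $r$-dimensional subspace projects injectively onto some $r$ coordinates. So the basis extends to the whole tuple in at most $\binom kr2^{r(k-r)}$ ways. ∎

**Proof of the Main Theorem.** The free tuples in (1) have densities. Every other tuple satisfies $m\cdot X_{\mathbf a}=0$ for some nonzero $m\in\mathbb Z^k$, so its law is singular. Consequently
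$$\rho_k(x)=D^{-k}\sum_{\mathbf a\text{ free}}f_{\mathbf a}(x/D)=\mathbf Ef_{\mathbf a}(x/D).$$
This function is continuous, and Lemma 3 gives $\sup|\rho_k-1|\le\varepsilon$.

If $\mathbf a$ has rank $r<k$, then Lemma 1, applied to a basis, gives $\mathbb P(DX_{\mathbf a}\in[0,R]^k)\le K(R/D)^r$. By Lemma 4,
$$\beta_k([0,R]^k)\le\sum_{r<k}\varepsilon D^r\cdot K(R/D)^r\le kK\varepsilon R^k.\qquad∎$$

## 3. The two theorems of [1]

### Theorem B

We use the method of moments in the following form [7, Theorem 6.10]. Suppose that nonnegative integer random variables satisfy $\mathbb E\prod_{s}(Z_s)_{q_s}\to\prod_s\mu_s^{q_s}$ for all $q_1,\dots,q_k\ge0$. Then $(Z_1,\dots,Z_k)$ converges in law to independent Poisson variables with means $\mu_1,\dots,\mu_k$.

**Corollary 5.** *If $n_2\cdots n_M\to\infty$, then for disjoint bounded intervals $I_1,\dots,I_k\subset\mathbb R_+$ the counts $\xi(I_s)$ converge jointly to independent Poisson variables with means $|I_s|$.*

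*Proof.* With $q=\sum_s q_s$, the Main Theorem gives
$$\mathbb E\prod_s(\xi(I_s))_{q_s}=\alpha_q(I_1^{q_1}\times\dots\times I_k^{q_k})\to\prod_s|I_s|^{q_s}.\qquad∎$$

In particular, (2) converges to $\prod_s(1-e^{-|I_s|})/|I_s|$, which lies between $1-\frac k2\max_s|I_s|$ and $1$. This proves Theorem B with $\delta_k(t)=kt/2$.

### Theorem A

For $M=2$ and $n_1=n_2=N$, the Main Theorem says that $|\rho_k-1|\le C/N$ everywhere. This proves Theorem A, with uniformity on the whole circle.

In [1] the intensity at a point $x$ with distinct coordinates is defined as the limit, as $h\downarrow0$, of
$$\rho_{k,h}(x)=(2h)^{-k}\,\mathbb P\bigl(\xi(I_s)>0\text{ for all }s\bigr),\qquad I_s=(x_s-h,x_s+h).$$
The theorem holds with this definition too, outside an exceptional set.

**Corollary 6.** *If $x\notin\operatorname{supp}\beta_k$ has distinct coordinates, then $\limsup_{h\downarrow0}|\rho_{k,h}(x)-1|\le\varepsilon$.*

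*Proof.* Let $Q=\prod_sI_s$, with $h$ so small that the $I_s$ are disjoint and $\beta_k(Q)=0$. Put $W=\prod_s\xi(I_s)$. Then $\mathbb EW=\int_Q\rho_k$ is within $\varepsilon(2h)^k$ of $(2h)^k$. Also
$$0\le W-\mathbf 1_{W>0}\le\sum_sW\,(\xi(I_s)-1).$$
The $s$-th term on the right has mean $\alpha_{k+1}(Q\times I_s)$. Since $\beta_k(Q)=0$, only tuples whose first $k$ entries are free contribute to this mean. Those of rank $k+1$ contribute $O(h^{k+1})$. Those of rank $k$ contribute at most $\varepsilon D^k\cdot K(2h/D)^k$, by Lemmas 4 and 1. Divide by $(2h)^k$ and let $h\downarrow0$. ∎

**The exceptional set.** For $k\le3$ we have $\beta_k=0$. Indeed, a linear relation among the $v_a$ has coefficient sum zero, and no three vertices of a cube are collinear.

For general $k$, the vector $m$ in the proof of the Main Theorem can be chosen to depend only on the set of columns of $A$, which is a subset of $\{0,1\}^k$. So within a fixed compact set, and for large $D$, the support of $\beta_k$ lies in a finite union of hyperplanes $m\cdot x=0$ that depends only on $k$.

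Some exception is unavoidable: with the pointwise definition, Theorem A is false if read at every point. Take $M=2$, $N\ge3$ and $x=(1,2,3,4)$. By (3), the variables $X_{11}$, $X_{12}-X_{11}$ and $X_{21}-X_{11}$ are independent. The first is uniform, and the other two have continuous densities that are positive away from $0$. So for small $h$, with probability at least $c_Nh^3$, the points $DX_{11},DX_{12},DX_{21}$ are within $h/3$ of $1,2,3$ respectively. The identity
$$X_{22}=X_{12}+X_{21}-X_{11}$$
then puts $DX_{22}$ within $h$ of $4$. Hence $\rho_{4,h}(x)\to\infty$ as $h\downarrow0$, for every $N\ge3$.

## 4. Two complements

### Level spacings

The corollaries in [1] state that $\mathbb P(\xi([0,t])=0)$ and the level spacing density both tend to $e^{-t}$. The first statement is contained in Corollary 5. We prove the second without exchanging a limit and a derivative. Let $\nu(J)$ be the expected proportion of the $D$ gaps of $\xi$ whose length lies in $J$.

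**Proposition 7.** *If $n_2\cdots n_M\to\infty$, the density of $\nu$ tends to $e^{-t}$ in $L^\infty[0,R]$ for every $R$.*

*Proof.* Any two distinct labels form a free pair. So the points of $\xi$ are almost surely distinct. Also, in the last step of the proof of the Main Theorem, we may choose a basis that contains the first two labels. For $k\ge2$, $D>R+1$ and Borel $B\subset[0,R+1]^2$, this gives
$$\beta_k(B\times[0,R+1]^{k-2})\le\varepsilon(R+1)^k|B|.\tag{5}$$

For Borel $J\subset(0,R]$, take $B=\{(x,y):0\le x<1,\ y-x\in J\}$, so that $|B|=|J|$. By rotation invariance, $\nu(J)$ is the expected number of pairs $(x,y)\in B$ of points of $\xi$ with no point between them. Put
$$T_l=\alpha_{l+2}\{(x,y,z):(x,y)\in B,\ x<z_1,\dots,z_l<y\}.$$
The Main Theorem and (5) give $T_l=\int_Jt^l\,dt+o(1)|J|$, uniformly in $J$.

For integers $w\ge0$ and $p\ge1$, Bonferroni's inequality says that $\bigl|\mathbf 1_{w=0}-\sum_{l<p}(-1)^l\binom wl\bigr|\le\binom wp$. Apply it to the number of points between $x$ and $y$, sum over pairs and take expectations:
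$$\Bigl|\nu(J)-\sum_{l<p}(-1)^l\frac{T_l}{l!}\Bigr|\le\frac{T_p}{p!}.$$
Thus $\bigl|\nu(J)-\int_Je^{-t}dt\bigr|\le(2R^p/p!+o(1))|J|$, uniformly in $J$. Since $p$ is arbitrary, the claim follows. ∎

### Sharpness

**Proposition 8.** *If $D\to\infty$ and the conclusion of Corollary 5 holds, then $n_2\cdots n_M\to\infty$.*

*Proof.* Otherwise, along a subsequence, $d=n_2\cdots n_M$ is constant and $n=n_1\to\infty$. Fix $t\ge1$. The count $\xi([0,td])$ has mean $td$. It is a sum of $d$ variables, each distributed as the number of eigenphases of $U_1$ in an arc $J$ of length $t/n$. By (3), each of them has variance
$$\int_J\int_{\mathbb T\setminus J}|S_n(x-y)|^2\,dy\,dx\le\int_{-1/2}^{1/2}\min\Bigl(|u|,\frac tn\Bigr)\min\Bigl(n^2,\frac1{4u^2}\Bigr)du\le\frac{3+\log t}2 .$$
By Fatou's lemma, a Poisson limit would force $td\le d^2(3+\log t)/2$. This fails for large $t$. ∎
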